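\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Blow-up for generic wave systems]{Blow-up of small solutions to generic systems of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear wave system, Null condition, Weak null condition, Blow-up, Lifespan}
\subjclass[2020]{35L71, 35L52, 35B44}

\begin{document}

\begin{abstract}
We prove that a generic system of wave equations with quadratic derivative nonlinearity, in two or three space dimensions, blows up for some arbitrarily small smooth data with fixed compact support. The number of components is arbitrary, and no sign or symmetry is assumed. More precisely, small data global existence forces the reduced nonlinearity to have a nontrivial real zero in every null direction. When this condition fails, the data with finite lifespan are dense, and the classical lower bounds on the lifespan are sharp. The method also applies to cubic systems in two dimensions. It combines weighted energy estimates with a finite dimensional shooting argument along one light ray.
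\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $N\ge1$, and let $F$ be an $\R^N$-valued homogeneous polynomial of degree $p\ge2$. We study small solutions $u=(u^1,\dots,u^N)$ of
\begin{equation}\label{eq-main}
\left\{
\begin{aligned}
&(\pa_t^2-\Delta)u=F(\pa u), && (t,x)\in(0,T)\times\R^n,\\
&(u,\pa_tu)|_{t=0}=\Phi\in C_c^\infty(\R^n;\R^{2N}),
\end{aligned}
\right.
\end{equation}
where $\pa u=(\pa_tu,\nabla_xu)\in\R^N\otimes\R^{1+n}$. Small solutions are global if $p$ exceeds the Glassey exponent $p_c(n)=\frac{n+1}{n-1}$; see \cite{Kl85,Ho}. This leaves three cases, to which we restrict ourselves:
\[
(n,p)=(3,2),\ (2,3)\quad\text{(critical)},\qquad (n,p)=(2,2)\quad\text{(subcritical)}.
\]
For data of size $\ep$, the lifespan is at least $\exp(c\ep^{-(p-1)})$ in the critical cases and at least $c\ep^{-2}$ in the subcritical case \cite{JK,Kl85,Ho}. The basic question is which systems actually blow up.

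There is a well-known formal answer. For $e\in\R^N$, $\xi\in\R^{1+n}$ and $\omega\in\mathbb S^{n-1}$, put
\[
F_\xi(e)=F(e\otimes\xi),\qquad \hat\omega=(1,-\omega).
\]
Along an outgoing light ray of direction $\omega$ one expects $\pa u\approx\ep t^{-(n-1)/2}W\otimes\hat\omega$, where $W$ solves H\"ormander's reduced system
\begin{equation}\label{eq-reduced}
\frac{dW}{d\tau}=F_{\hat\omega}(W),\qquad \tau=\frac{\ep^{p-1}}2\int_1^t t'^{-\frac{(n-1)(p-1)}2}\,dt' .
\end{equation}
Blow-up for \eqref{eq-reduced} thus suggests blow-up for \eqref{eq-main} at the times indicated above.

On the side of existence, this picture is supported by many theorems. For $(n,p)=(3,2)$, the null condition $F_{\hat\omega}\equiv0$ gives global small solutions, by Klainerman \cite{Kl86} and Christodoulou \cite{Ch}. Lindblad and Rodnianski \cite{LR} introduced the weak null condition, which asks that the reduced system have global solutions of moderate growth. Global existence under various forms of it is due to Alinhac \cite{Al}, Katayama--Matoba--Sunagawa \cite{KMS} and Keir \cite{Ke}, among others. Kadar \cite{Ka} showed its limitations when $F$ also depends on $u$.

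The blow-up results concern much more special equations. John \cite{Jo} treated $(\pa_tu)^2$ for $n=3$, and Zhou \cite{Zh} found the sharp upper bound on the lifespan for $|\pa_tu|^p$; see also Godin \cite{Go} for $n=2$. For $|\nabla_xu|^p$, the works of Sideris \cite{Si}, Schaeffer \cite{Sc} and Rammaha \cite{Ra} were completed by Shao--Takamura--Wang \cite{STW}, who obtained the sharp upper bound for all $p\le p_c(n)$. For weakly coupled systems with nonnegative sources, see \cite{ISW,DLW} and the references there. Positivity is essential in these blow-up arguments. In \cite{STW}, for example, it turns an average of $u$ near the wave front into a solution of ordinary differential inequalities.

A general system has no such structure. Consider
\begin{equation}\label{eq-example}
(\pa_t^2-\Delta)u^1=|\nabla_xu^1|^2-\sum_{J=2}^N|\nabla_xu^J|^2,\qquad
(\pa_t^2-\Delta)u^J=2\nabla_xu^1\cdot\nabla_xu^J\quad(J\ge2).
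\end{equation}
For $N=1$ this is the quadratic equation of \cite{STW}. For $N\ge2$, no nontrivial linear combination of the right hand sides has a sign. The reduced system is $W'=2W^1W-|W|^2(1,0,\dots,0)$, and $W/|W|^2$ moves with constant velocity $(-1,0,\dots,0)$. Hence $W$ blows up only if it starts on one particular half-line. The system \eqref{eq-example} itself contains the scalar equation, but a generic perturbation of its coefficients destroys this reduction. One must then show that a solution of the wave system can follow an unstable orbit of \eqref{eq-reduced} all the way to the singularity, although the neglected terms contain second derivatives and become singular too. To our knowledge, no small data blow-up theorem for generic systems is in the literature.

We prove such a theorem here. In particular, in three dimensions John's blow-up and the almost global lifespan $\exp(C/\ep)$ occur for all quadratic systems \eqref{eq-main} outside a proper algebraic set of coefficients.

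The proof borrows several ideas. The coordinates come from a conformal inversion, in the spirit of \cite{Ch}. Unstable modes are removed by a topological argument, as in Merle--Zaag \cite{MZ}; we use its Lyapunov--Perron form. Controlling finitely many Taylor coefficients by ordinary differential equations, and high derivatives by energy estimates, is familiar from shock formation \cite{BSV}. The stability of large blow-up solutions for $|\nabla_xu|^2$, in one dimension or with radial symmetry, is studied in \cite{GLM,PGM}. What we need in addition is an argument that is uniform as $\ep\to0$, while the singularity escapes to null infinity, and that adjusts only data in a fixed ball.

\section{Preliminaries and main results}

Let $X_R$ be the space of smooth maps $\Phi:\R^n\to\R^{2N}$ supported in $\{|x|\le R\}$, with the $C^\infty$ topology. A family is bounded in $X_R$ if it is bounded in every $C^j$ norm.

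\begin{defn}[Lifespan]
For $\Phi\in X_R$, $T(\Phi)$ is the supremum of all $T$ such that \eqref{eq-main} has a smooth solution on $[0,T]\times\R^n$. We say that \emph{small data global existence} holds if, for each $\Phi\in C_c^\infty$, we have $T(\ep\Phi)=\infty$ for all sufficiently small $\ep>0$.
\end{defn}

We use the standard local theory \cite[Chapter VI]{Ho} in the following form. Solutions are unique in backward light cones. The set $\{\Phi\in X_R:T(\Phi)>T\}$ is open, and on it the solution depends continuously on $\Phi$ in $C^\infty([0,T]\times\R^n)$. For fixed $T$ and small $\ep$, the solution with data $\ep\Phi$ exists on $[0,T]$ and differs from the free wave with the same data by $O(\ep^p)$ in every $C^j$ norm, uniformly for $\Phi$ in a bounded subset of $X_R$.

\begin{defn}[Blow-up direction]\label{def-direction}
We call $\omega\in\mathbb S^{n-1}$ a \emph{blow-up direction} if there is $K_0$ such that, for every $\lambda<1$ close enough to $1$, the equation
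\[
F_{(1,-\lambda\omega)}(e)=e
\]
has a solution $e\in\R^N$ with $0<|e|\le K_0$.
\end{defn}

A nonzero fixed point of $F_{\hat\omega}$ spans a half-line on which \eqref{eq-reduced} blows up. The definition asks for such half-lines when the null covector $\hat\omega$ is made slightly timelike. It requires no stability.

\begin{lem}\label{lem-algebra}
Each of the following conditions implies that $\omega$ is a blow-up direction.
\begin{enumerate}
\item[(i)] $p=2$, and $F_{\hat\omega}(e)\ne0$ for all $e\in\R^N\setminus\{0\}$.
\item[(ii)] $F_{\hat\omega}(e)=e$ for some $e\neq0$, and $1$ is not an eigenvalue of $F_{\hat\omega}'(e)$.
\item[(iii)] $F_{\hat\omega}(e)=e$ for some $e\neq0$, and $F$ involves only spatial derivatives.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)}, all directions near $\omega$ are blow-up directions as well.
\end{lem}

\begin{proof}
A theorem of Kaplan and Yorke \cite{KY} (see also \cite{LT}) states that for every homogeneous quadratic map $B:\R^N\to\R^N$ there is $e\ne0$ with $B(e)=0$ or $B(e)=e$. In case (i) we have $|F_\xi(e)|\ge c|e|^2$ for all $\xi$ near $\hat\omega$, with $c>0$. So $F_\xi$ has a fixed point with $0<|e|\le1/c$. Case (ii) follows from the implicit function theorem. In case (iii), $F_{(1,-\lambda\omega)}=\lambda^pF_{\hat\omega}$ has the fixed point $\lambda^{-p/(p-1)}e$.
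\end{proof}

Our results are as follows.

\begin{thm}[Blow-up and lifespan]\label{thm-lifespan}
Let $\omega$ be a blow-up direction, $R>0$, and $\cU\subset\R^n$ an open neighborhood of $R\omega$. There are $C,\ep_0>0$ and a bounded family $(\Phi_\ep)_{0<\ep<\ep_0}$ in $X_R$, supported in $\cU$, such that
\begin{equation}\label{eq-upper}
T(\ep\Phi_\ep)\le
\begin{cases}
\exp(C\ep^{-(p-1)}), & (n,p)=(3,2),\ (2,3),\\
C\ep^{-2}, & (n,p)=(2,2).
\end{cases}
\end{equation}
The same bound holds for $T(\Phi)$ whenever $\Phi\in X_R$ and $\Phi=\ep\Phi_\ep$ on $\cU$.
\end{thm}

\begin{thm}[Density and fixed profiles]\label{thm-dense}
Let $R>0$. If there is a blow-up direction, then $\{\Phi:T(\Phi)<\infty\}$ is dense in $X_R$. If there are infinitely many, then there are $\Phi\in X_R$ and $\ep_j\to0^+$ with $T(\ep_j\Phi)<\infty$ for all $j$.
\end{thm}

\begin{thm}[Generic quadratic systems]\label{thm-generic}
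Let $p=2$, $n\in\{2,3\}$ and $N\ge1$. If small data global existence holds for \eqref{eq-main}, then
\begin{equation}\label{eq-necessary}
\text{for every }\omega\in\mathbb S^{n-1}\text{ there is }e\in\R^N\setminus\{0\}\text{ with }F(e\otimes\hat\omega)=0 .
\end{equation}
The nonlinearities satisfying \eqref{eq-necessary} lie in a proper algebraic subset of the space of coefficients. If \eqref{eq-necessary} fails, then there is a nonempty open set of blow-up directions, so that Theorem \ref{thm-lifespan} and both parts of Theorem \ref{thm-dense} apply.
\end{thm}

\begin{rem}
The bounds \eqref{eq-upper} are sharp up to the value of $C$. Indeed, the energy inequality and the Klainerman--Sobolev inequality \cite{Kl85} give
$E(t)\lesssim\ep+\int_0^t(1+t')^{-(n-1)(p-1)/2}E(t')^p\,dt'$
for the usual vector field energy norm. This yields the lower bounds quoted in the introduction, uniformly on bounded subsets of $X_R$.
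\end{rem}

\begin{rem}
For $N=1$, \eqref{eq-necessary} is the null condition. For \eqref{eq-example} we have $|F_{\hat\omega}(e)|=|e|^2$, so the theorems apply to all nearby systems. Unlike \cite{STW}, we do not obtain one profile that blows up for \emph{every} small $\ep$. The data are selected according to $\ep$, as is natural when the blow-up of \eqref{eq-reduced} has high codimension. Nor do we claim that every failure of the weak null condition leads to blow-up.
\end{rem}

\section{Two lemmas for linear systems with a singular coefficient}

The two estimates of this section will be applied to the linearization of \eqref{eq-main} at an approximate blow-up solution. The variables are $(\tau,s,y)\in\R\times\R\times\R^{n-1}$. From now on, $\pa^\alpha$ with a multi-index $\alpha$ is a derivative in $(s,y)$ only, and $\nabla$, $\Delta_y$ act on $y$.

Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi(s)=0$ for $s\le1/4$ and $\chi(s)=1$ for $s\ge1/2$, and put $h(s)=s\chi(s)^{p-1}$. Let $M$ be a real $N\times N$ matrix of norm at most $K$. Let $0<\kappa\le1$, and let $a(\tau),b(\tau)$ be smooth, positive and nonincreasing on $[0,1]$, with
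\begin{equation}\label{eq-ab}
\int_0^1a\,d\tau\le\kappa,\qquad b\le1,\qquad ab\le1 .
\end{equation}
Put $\Lambda=8K+2$ and fix an integer $k\ge\Lambda+2$. The implicit constants in this section depend only on $N$, $K$, $k$ and $\chi$.

Define
\begin{gather*}
d=2-\tau-s,\qquad D=1-\tau h(s),\qquad \rho=d+\int_\tau^1a(\tau')\,d\tau',\\
\Omega=\{0\le\tau\le1,\ 0\le s\le1,\ |y|\le\rho\},\qquad \Omega_r=\Omega\cap\{d\ge r\}\quad(0<r\le2).
\end{gather*}
In $\Omega$, $d$ vanishes only at the vertex $(1,1,0)$, which is the endpoint of the ray $\Gamma=\Omega\cap\{s=1,y=0\}$. A point of $\Omega_r$ stays in $\Omega_r$ when $\tau$, $s$ or $|y|$ is decreased towards $0$. On $\Omega$ we have
\begin{equation}\label{eq-elementary}
d\le\rho\le2d,\qquad d/2\le D\le2d,\qquad a/d\le2\kappa/d+2a .
\end{equation}
The last inequality holds because $a\le2\kappa$ for $\tau\ge1/2$ and $d\ge1/2$ for $\tau\le1/2$. We use the norms
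\[
|g|_j=\sum_{|\alpha|\le j}d^{|\alpha|}|\pa^\alpha g|,\qquad
\|g\|_r=\sup_{r\le r'\le2}r'^{-\frac{n+1}2}\|g\|_{L^2(\Omega\cap\{r'\le d\le2r'\})} .
\]
The first is pointwise, and the second satisfies $\|g\|_r\lesssim\sup_{\Omega_r}|g|$.

Let $\sigma=1/(32N)$. Choose $\ell\in[1/8,3/8]$ such that $\operatorname{dist}(\operatorname{Re}\mu-\ell,\mathbb Z)\ge2\sigma$ for every eigenvalue $\mu$ of $M$. This is possible since the excluded values have measure at most $4\sigma N=1/8$. For $|\alpha|\le k$ put
\[
A_\alpha=M-(\ell+|\alpha|)\,\mathrm{Id},
\]
and let $\Pi_\alpha$ be the spectral projection of $A_\alpha$ for the eigenvalues with positive real part. Then $\Pi_\alpha=0$ for $|\alpha|=k$, and
\begin{equation}\label{eq-dichotomy}
|\lambda^{A_\alpha}\Pi_\alpha|\lesssim\lambda^\sigma\quad(0<\lambda\le1),\qquad
|\lambda^{A_\alpha}(1-\Pi_\alpha)|\lesssim\lambda^{-\sigma}\quad(\lambda\ge1).
\end{equation}
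To see that the constants are uniform in $M$, write these matrices as Cauchy integrals over rectangles in $\{\pm\operatorname{Re}z\ge\sigma\}$ at distance at least $\sigma$ from the spectrum, and bound the resolvent by Cramer's rule.

\subsection{Lemma for the low derivatives}

Consider the family of ordinary differential equations
\begin{equation}\label{eq-ode}
\pa_\tau W=\frac hD\,MW+H .
\end{equation}
With $Z=D^MW$ it becomes $\pa_\tau Z=D^MH$. The matrices $(D/d)^{\pm M}$ are bounded, and $\pa^\alpha D^{\pm M}$ is the product of $D^{\pm M}$ and a polynomial in $M$ of size $O(d^{-|\alpha|})$. The Leibniz rule therefore gives, pointwise,
\begin{equation}\label{eq-equiv}
\sum_{|\alpha|\le k}|d^{-A_\alpha}\pa^\alpha(D^Mg)|\approx d^\ell|g|_k
\end{equation}
for every smooth $g$. In particular, for $|\alpha|\le k$,
\begin{equation}\label{eq-Z}
\pa_\tau\pa^\alpha Z=d^{A_\alpha}H_\alpha,\qquad |H_\alpha|\lesssim d^\ell|H|_k .
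\end{equation}
The first lemma says that all the instability of \eqref{eq-ode} is carried by finitely many Taylor coefficients on $\Gamma$.

\begin{lem}\label{lem-low}
Let $W$ be a smooth solution of \eqref{eq-ode} on $\Omega_r$, and let $\eta>0$. Suppose that
\begin{alignat}{2}
|W|_k&\le\eta&&\quad\text{on }\Omega_r\cap\{\tau=0\},\notag\\
d^\ell|H|_k&\le\eta\,(1/d+a/\kappa)&&\quad\text{on }\Omega_r,\notag\\
|d^{-A_\alpha}\Pi_\alpha\pa^\alpha Z|&\le\eta&&\quad\text{on }\Omega_r\cap\Gamma,\ \text{for }|\alpha|<k.\label{eq-jets}
\end{alignat}
Then $|W|_k\lesssim\eta d^{-\ell}$ on $\Omega_r$.
\end{lem}

\begin{proof}
Put $\zeta_\alpha=d^{-A_\alpha}\pa^\alpha Z$. By \eqref{eq-equiv}, we must show that $|\zeta_\alpha|\lesssim\eta$ for $|\alpha|\le k$. Integrating \eqref{eq-Z} at fixed $(s,y)$, with $d'=2-\tau'-s\ge d$, we get
\[
\zeta_\alpha=\Big(\frac{2-s}d\Big)^{A_\alpha}\zeta_\alpha|_{\tau=0}+\int_0^\tau\Big(\frac{d'}d\Big)^{A_\alpha}H_\alpha(\tau',s,y)\,d\tau' .
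\]
By \eqref{eq-ab}, this gives $|\zeta_\alpha|\lesssim\eta$ where $d\ge1$. Everywhere in $\Omega_r$, \eqref{eq-dichotomy} gives
\begin{equation}\label{eq-stable}
|(1-\Pi_\alpha)\zeta_\alpha|\lesssim\eta+\eta\int_0^\tau\Big(\frac d{d'}\Big)^\sigma\Big(\frac1{d'}+\frac{a(\tau')}\kappa\Big)d\tau'\lesssim\eta .
\end{equation}
This settles the case $|\alpha|=k$.

We continue by downward induction on $|\alpha|$. Let $|\alpha|<k$, and take a point $(\tau,s,y)\in\Omega_r$ at which $d=d_*\le1$. Join it to $\Gamma$ by the three segments
\[
(\tau,s,y)\to(\tau,s,0)\to(1-d_*,s,0)\to(1-d_*,1,0).
\]
They lie in $\Omega\cap\{d_*\le d\le2d_*\}$ and have length at most $2d_*$. At the last point, $|d_*^{-A_\alpha}\pa^\alpha Z|\lesssim\eta$ by \eqref{eq-jets} and \eqref{eq-stable}. Along the segments, the induction hypothesis and \eqref{eq-Z} give
\[
|d_*^{-A_\alpha}\pa_{s,y}\pa^\alpha Z|\lesssim\eta/d_*,\qquad
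|d_*^{-A_\alpha}\pa_\tau\pa^\alpha Z|\lesssim\eta\,(1/d_*+a/\kappa).
\]
Integration along the path yields $|\zeta_\alpha(\tau,s,y)|\lesssim\eta$.
\end{proof}

\subsection{Lemma for the high derivatives}

We next consider
\begin{equation}\label{eq-linear}
\pa_\tau w_s-a\Delta_yw=\frac hD\,Mw_s+G .
\end{equation}
Lemma \ref{lem-low} applies to $W=w_s$ with a loss of two derivatives. The second lemma recovers them. Put
\[
E_\alpha=\big(|\pa^\alpha w_s|^2+b|\pa^\alpha w_\tau|^2+a|\nabla\pa^\alpha w|^2\big)^{1/2},\qquad
\cE=\sum_{k\le|\alpha|\le2k}d^{|\alpha|}E_\alpha .
\]

\begin{lem}\label{lem-high}
Let $w$ be a smooth solution of \eqref{eq-linear} on $\Omega_r$ which vanishes to infinite order at $s=0$. Suppose that
\[
|w|_{2k+1}\le\eta\ \text{ on }\Omega_r\cap\{\tau=0\},\qquad
\sup_{\Omega_r}d^\ell|w_s|_k\le\eta,\qquad
\big\|d^{1+\ell}|G|_{2k}\big\|_r\le\eta .
\]
Then $\|d^\ell\cE\|_r+\sup_{\Omega_r}d^\ell|w_s|_{k+2}\lesssim\eta$.
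\end{lem}

\begin{proof}
We prove by induction on $|\alpha|\in[k,2k]$ that, for $r\le r'\le2$ and $0\le\tau'\le1$,
\begin{equation}\label{eq-energy}
\int_{\Omega_{r'}\cap\{\tau=\tau'\}}d^\Lambda|\pa^\alpha w_s|^2+\int_{\Omega_{r'}\cap\{\tau\le\tau'\}}d^{\Lambda-1}E_\alpha^2\lesssim\eta^2r'^{\Lambda+n-2\ell-2|\alpha|}.
\end{equation}
Note that \eqref{eq-energy} with $\tau'=1$ implies $\|d^{\ell+|\alpha|}E_\alpha\|_r\lesssim\eta$.

The function $\phi=\pa^\alpha w$ solves \eqref{eq-linear} with $G$ replaced by $G_\alpha=\pa^\alpha G+[\pa^\alpha,h/D]Mw_s$. Since $|h/D|_{2k}\lesssim1/d$, the assumptions and the induction hypothesis give
\begin{equation}\label{eq-Galpha}
\|d^{1+\ell+|\alpha|}G_\alpha\|_r\lesssim\eta+\big\|d^\ell|w_s|_{|\alpha|-1}\big\|_r\lesssim\eta .
\end{equation}
We have the identity
\[
2(\phi_{s\tau}-a\Delta_y\phi)\cdot(\phi_s+b\phi_\tau)=\pa_\tau P^\tau+\pa_sP^s+\operatorname{div}_yP^y-(ab)'|\nabla\phi|^2,
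\]
where $(ab)'\le0$ and
\[
P^\tau=|\phi_s|^2+ab|\nabla\phi|^2,\quad P^s=b|\phi_\tau|^2+a|\nabla\phi|^2,\quad P^y=-2a\nabla\phi\cdot(\phi_s+b\phi_\tau).
\]
Multiply it by $d^\Lambda$ and integrate over $\Omega_{r'}\cap\{\tau\le\tau'\}$. The flux through $s=0$ vanishes. The outward fluxes through $s=1$ and $d=r'$ are nonnegative. On $|y|=\rho$, the outward normal is a positive multiple of $(1+a,1,y/|y|)$, and
\[
(1+a)P^\tau+P^s-|P^y|\ge a\big(|\phi_s|-|\nabla\phi|\big)^2+b\big(|\phi_\tau|-a|\nabla\phi|\big)^2\ge0 .
\]
The flux through $\tau=0$ is $O(\eta^2)$, because $ab\le1$.

The derivatives of the weight contribute $\Lambda d^{\Lambda-1}(P^\tau+P^s)\ge\Lambda d^{\Lambda-1}E_\alpha^2$ to the left hand side. On the right hand side,
\[
2d^\Lambda\Big|\frac hDM\phi_s+G_\alpha\Big|\,|\phi_s+b\phi_\tau|\le(8K+1)d^{\Lambda-1}E_\alpha^2+4d^{\Lambda+1}|G_\alpha|^2 .
\]
As $\Lambda=8K+2$, the left hand side of \eqref{eq-energy} is at most
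\[
C\eta^2+4\int_{\Omega_{r'}}d^{\Lambda+1}|G_\alpha|^2\lesssim\eta^2+\eta^2\sum_{j\ge0}(2^jr')^{\Lambda+n-2\ell-2|\alpha|},
\]
by \eqref{eq-Galpha}. The exponent is at most $-1$, so \eqref{eq-energy} follows.

It remains to bound $\pa^\alpha w_s$ pointwise for $k<|\alpha|\le k+2$. Extend $w$ by zero to $s<0$. Given $(\tau,s,y)\in\Omega_r$ with $d=r'$, consider the cylinder $Q=\{\tau\}\times[s-r',s]\times\{|y'|\le\rho(\tau,s)\}$. Its part with nonnegative second coordinate lies in $\Omega_{r'}$, and its radius lies in $[r',2r']$. Since $n\le3$ and $k+4\le2k$, the rescaled embedding $H^2\subset L^\infty$ and \eqref{eq-energy} give
\[
|\pa^\alpha w_s(\tau,s,y)|\lesssim\sum_{|\beta|\le2}r'^{|\beta|-n/2}\|\pa^{\alpha+\beta}w_s\|_{L^2(Q)}\lesssim\eta\,r'^{-\ell-|\alpha|}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm-lifespan}, \ref{thm-dense} and \ref{thm-generic}}

We identify $\Omega$ with a thin region behind the wave front, and construct an approximate solution that is singular at the vertex. We then introduce a finite dimensional family of data. If all of them had long lifespan, Brouwer's theorem and the two lemmas would produce a smooth solution that stays close to the singular one, which is impossible.

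\subsection{Blow-up and lifespan}

\begin{proof}[Proof of Theorem \ref{thm-lifespan}]
After a rotation, which replaces $F$ by another polynomial of the same degree, we may assume $\omega=(1,0,\dots,0)$. We first fix a small $\kappa\in(0,1/20)$ and then take $\ep<\ep_0(\kappa)$. All implicit constants depend only on $F$, $K_0$ and $\chi$. In particular, they are independent of $\kappa$, $\ep$ and $R$.

The equation is invariant under time translation and under
\[
u\mapsto\lambda^{\nu-1}u(\lambda t,\lambda x),\qquad \nu=\frac1{p-1}\in\Big\{1,\frac12\Big\}.
\]
So we may assume that
\[
R=v_0/2,\qquad v_0=\kappa^{-3},\qquad \{|x-R\omega|\le20\kappa R\}\subset\cU,
\]
and that the data are given at $t=R$. Solutions with data in $X_R$ then vanish for $|x|\ge t$.

\subsubsection*{Step 1} (Coordinates.)
Write $x=(x_1,x')$ and $m=(n-1)/2$. On $\{t+x_1>0\}$ we use
\[
v=t+x_1,\qquad s=\frac{t^2-|x|^2}v,\qquad y=(y_2,\dots,y_n)=\frac{x'}{\kappa v},
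\]
so that $t-x_1=s+\kappa^2v|y|^2$. In these coordinates the wave operator is $4\pa_v\pa_s+4mv^{-1}\pa_s-(\kappa v)^{-2}\Delta_y$. Hence
\begin{equation}\label{eq-box}
(\pa_t^2-\Delta)(v^{-m}V)=v^{-m}\big(4\pa_v\pa_s-(\kappa v)^{-2}\Delta_y\big)V .
\end{equation}
Put
\[
b=\frac14\ep^{p-1}v^{-m(p-1)},\qquad a=\frac1{4\kappa^2v^2b},\qquad \tau=\int_{v_0}^vb\,dv' .
\]
Since $m(p-1)\le1$, there is a finite $v_1$ at which $\tau=1$. As functions of $\tau\in[0,1]$, both $a$ and $b$ are decreasing. For small $\ep$,
\begin{equation}\label{eq-small}
\int_0^1a\,d\tau=\int_{v_0}^{v_1}\frac{dv}{4\kappa^2v^2}\le\kappa,\qquad b\le\kappa^2,\qquad ab\le\kappa^4,\qquad |b_\tau|=\frac{m(p-1)}v\le\kappa^3 .
\end{equation}
In particular, \eqref{eq-ab} holds. For $u=\ep v^{-m}V$, the equation becomes
\begin{equation}\label{eq-V}
\pa_\tau V_s-a\Delta_yV=F(\cD V),
\end{equation}
where $\cD V=v^m\pa(v^{-m}V)$. Explicitly,
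\begin{equation}\label{eq-DV}
\cD V=V_s\otimes\theta_s+\Big(bV_\tau-\frac mvV\Big)\otimes\theta_v+\frac1{\kappa v}\sum_{i=2}^nV_{y_i}\otimes(\mathrm dx_i-\kappa y_i\theta_v),
\end{equation}
with the covectors $\theta_v=\mathrm dt+\mathrm dx_1$ and $\theta_s=\hat\omega-2\kappa y\cdot\mathrm dx'+\kappa^2|y|^2\theta_v$.

We now regard $\Omega$ as a subset of space-time. There $|y|\le4$, so $s+\kappa^2v|y|^2<v/2$. It follows that $R\le t\le v\le v_1$ and $x_1>v/4$. We claim that
\begin{equation}\label{eq-dependence}
(t,x)\in\Omega,\quad|x_0|\le R,\quad|x-x_0|\le t-R\quad\Longrightarrow\quad|x_0-R\omega|\le18\kappa R .
\end{equation}
Indeed, $t-|x|=sv/(t+|x|)\le1$. With $\omega'=x/|x|$ we get $x_0\cdot\omega'\ge|x|-(t-R)\ge R-1$, and thus $|x_0-R\omega'|\le\sqrt{2R}\le2\kappa R$. Also $|\omega'-\omega|\le|x'|/x_1\le16\kappa$. This proves \eqref{eq-dependence}. Consequently, for data in $X_R$, the solution in $\Omega$ depends only on the data in $\cU$.

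\subsubsection*{Step 2} (The approximate solution.)
Let $b_1=b|_{\tau=1}$ and
\[
\xi=\hat\omega+b_1\theta_v=(1+b_1)\Big(1,-\frac{1-b_1}{1+b_1}\,\omega\Big).
\]
Since $b_1\to0^+$ as $\ep\to0$, Definition \ref{def-direction} and homogeneity provide $e=e(\ep)$ with
\[
F_\xi(e)=\nu e,\qquad 0<|e|\le K_0 .
\]
Put $M=F_\xi'(e)$. Its norm is bounded by some $K=K(F,K_0)$, and we take $k$ and $\ell$ as in Section 3. Note that $\ell<\nu$.

Let $Sg=\int_0^sg\,ds'$. If $g$ vanishes to infinite order at $s=0$, then $\pa^\alpha Sg=S\pa^\alpha g$. Since $\ell\ge1/8$, it follows that for $j\le2k$,
\begin{equation}\label{eq-S}
\sup_{\Omega_r}d^\ell|Sg|_j\lesssim\sup_{\Omega_r}d^{1+\ell}|g|_j .
\end{equation}
Define
\[
\psi_0=\chi(s)s^\nu,\qquad \psi=\psi_0D^{-\nu},\qquad V_0=(S\psi)\,e ,
\]
where $\psi_0=0$ for $s\le0$. Then $\psi^{p-1}=h/D$ and $\psi_\tau=\nu\psi^p$, so
\begin{equation}\label{eq-V0}
\pa_\tau\pa_sV_0-a\Delta_yV_0=F(\psi e\otimes\xi).
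\end{equation}
Moreover,
\[
\psi_\tau-\psi_s=\nu\psi_0(h-\tau h')D^{-\nu-1}-\psi_0'D^{-\nu},
\]
and the smooth function $h-\tau h'$ vanishes at $\tau=s=1$. Hence
\[
|\psi|_{2k}+|\psi_\tau-\psi_s|_{2k}\lesssim d^{-\nu}\lesssim d^{-1-\ell}.
\]
By \eqref{eq-DV}, the error $\cR_0=\cD V_0-\psi e\otimes\xi$ equals
\[
e\otimes\Big[\psi(\theta_s-\hat\omega)+\Big((b-b_1)\psi+b\,S(\psi_\tau-\psi_s)-\frac mvS\psi\Big)\theta_v\Big].
\]
On $\Omega$ we have $|\theta_s-\hat\omega|_{2k}+|b-b_1|\lesssim\kappa d$. Together with \eqref{eq-small} and \eqref{eq-S}, this gives
\begin{equation}\label{eq-R0}
|\cR_0|_{2k}\lesssim\kappa d^{-\ell}.
\end{equation}
This is the reason for using the timelike covector $\xi$. With $\hat\omega$ in its place, the error would be as singular as $\psi$.

\subsubsection*{Step 3} (A family of data.)
For $c=(c_\alpha)_{|\alpha|<k}$ with $c_\alpha\in\R^N$ and $|c|\le1$, put
\begin{gather*}
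q_c(s,y)=\chi(s)\sum_{|\alpha|<k}\frac{(s-1,y)^\alpha}{\alpha!}\,c_\alpha,\\
u_c^{\rm lin}=v^{-m}\sum_{j\ge0}\frac1{j!}\Big(\frac{v_0^{-1}-v^{-1}}{4\kappa^2}\Big)^j(S\Delta_y)^jS(\psi_0e+q_c).
\end{gather*}
The sum over $j$ is finite, because $q_c$ is a polynomial in $y$. By \eqref{eq-box}, $u_c^{\rm lin}$ is a smooth free wave on $\{v>0\}$, and it vanishes for $s\le0$. Choose a smooth function $\chi_1(x)$ supported in $\{|x-R\omega|\le20\kappa R\}$ and equal to $1$ for $|x-R\omega|\le19\kappa R$. Define
\[
\Phi^c=\chi_1\cdot(u_c^{\rm lin},\pa_tu_c^{\rm lin})|_{t=R}.
\]
These data are supported in $\cU$ and bounded in $X_R$, uniformly in $c$ and $\ep$.

Fix a small $\ep$. We shall show that the following statement is false:
\begin{itemize}
\item[(H)] For every $|c|\le1$ there is $\Phi\in X_R$, equal to $\ep\Phi^c$ on $\cU$, whose solution exists and is smooth for $R\le t\le v_1$.
\end{itemize}
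Assume (H). By \eqref{eq-dependence}, the restriction $u_c$ of this solution to $\Omega$ does not depend on the choice of $\Phi$. It depends continuously on $c$ in $C^\infty(\Omega)$, since for $c'$ near $c$ we may use the data $\Phi+\ep(\Phi^{c'}-\Phi^c)$. Write
\[
u_c=\ep v^{-m}V,\qquad w=V-V_0 .
\]
Then $V$ is smooth on all of $\Omega$. The function $w$ is smooth away from the vertex and vanishes to infinite order at $s=0$.

On $\Omega\cap\{\tau=0\}$ we have $t-R<v_0/4<x_1$. So the backward cone of such a point, down to $t=R$, lies in $\{x_1>0\}$. On its base, the data of $u_c^{\rm lin}$ agree with $\Phi^c$: for $|x|\le R$ this follows from \eqref{eq-dependence}, and for $|x|>R$ both vanish. By the local theory on the fixed interval $[R,2R]$, we get $u_c=\ep u_c^{\rm lin}+O_\kappa(\ep^p)$ in $C^{2k+1}(\Omega\cap\{\tau=0\})$. Thus, if $\ep$ is small,
\begin{equation}\label{eq-initial}
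|w-Sq_c|_{2k+1}\le\kappa\qquad\text{on }\Omega\cap\{\tau=0\}.
\end{equation}

\subsubsection*{Step 4} (The nonlinear terms.)
By \eqref{eq-V} and \eqref{eq-V0}, $w$ solves \eqref{eq-linear} with
\[
G=F(\cD V)-F(\psi e\otimes\xi)-\psi^{p-1}Mw_s .
\]
Define
\[
\cN(r)=\cN(r,c)=\sup_{\Omega_r}d^\ell\big(|w_s|_{k+2}+\kappa^{-1}b|w_\tau|_k\big)+\|d^\ell\cE\|_r,\qquad 0<r\le2 .
\]
This function is continuous in $(r,c)$ and nonincreasing in $r$. We have $\cN(2)=0$, because $\Omega_2\subset\{s=0\}$. On $\Gamma$ we have $w_s=V_s-d^{-\nu}e$ with $V_s$ bounded. Since $\ell<\nu$ and $e\ne0$,
\begin{equation}\label{eq-infinity}
\lim_{r\to0^+}\cN(r,c)=\infty\qquad\text{for every }c .
\end{equation}

For $j\ge0$ let
\[
[g]_j=\sup_{\Omega_r}d^j|g|_k+\big\|d^j|g|_{2k}\big\|_r .
\]
We claim that
\begin{equation}\label{eq-nonlinear}
\cN(r)\le2\sqrt\kappa\quad\Longrightarrow\quad[G]_{1+\ell}\lesssim\kappa,\qquad\sup_{\Omega_r}d^{1+\ell}|\Delta_yw|_k\lesssim\sqrt\kappa .
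\end{equation}
Suppose $\cN(r)\le2\sqrt\kappa$. Applying \eqref{eq-S} to $w_s$ and $\nabla w_s$, we find
\begin{equation}\label{eq-w}
|w|_k+|\nabla w|_{k+1}\lesssim\sqrt\kappa\,d^{-\ell}\qquad\text{on }\Omega_r .
\end{equation}
This gives the bound on $\Delta_yw$. Next,
\begin{equation}\label{eq-components}
[w_s]_\ell\lesssim\sqrt\kappa,\qquad [bw_\tau]_\ell+[(\kappa v)^{-1}\nabla w]_\ell+[v^{-1}w]_\ell\lesssim\kappa .
\end{equation}
For derivatives of order at most $k$, this follows from the definition of $\cN$, from \eqref{eq-w}, and from $(\kappa v)^{-1}\le\kappa^2$. For higher derivatives it follows from the bound on $\cE$, since $b\le\kappa\sqrt b$ and $(\kappa v)^{-1}=2\sqrt{ab}\le2\kappa\sqrt a$. In the term $v^{-1}w$, we write a derivative of order $j>k$ as a derivative of order $j-1$ of $w_s$ or of $\nabla w$.

Since $|\theta_s-\xi|_{2k}\lesssim\kappa$, we deduce from \eqref{eq-DV}, \eqref{eq-R0} and \eqref{eq-components} that
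\[
\cD V=(\psi e+w_s)\otimes\xi+\cR,\qquad[\cR]_\ell\lesssim\kappa .
\]
Expand the polynomial $F$ at $\psi e\otimes\xi$. Then $G$ is the sum of $\psi^{p-1}$ times a linear expression in $\cR$, and of $\psi^{p-j}$ times forms of degree $j$ in $(w_s,\cR)$, for $2\le j\le p$. The coefficients are bounded constants. In a derivative of order at most $2k$ of a product, at most one factor receives more than $k$ derivatives. Hence $[g_1g_2]_{i+j}\lesssim[g_1]_i[g_2]_j$. Finally, $[\psi]_\nu\lesssim1$, $d\le2$, and $(p-j)\nu+j\ell\le1+\ell$ for $j\ge1$. This proves \eqref{eq-nonlinear}.

The function $W=w_s$ solves \eqref{eq-ode} with $H=G+a\Delta_yw$. By \eqref{eq-nonlinear} and \eqref{eq-elementary},
\begin{equation}\label{eq-H}
\cN(r)\le2\sqrt\kappa\quad\Longrightarrow\quad d^\ell|H|_k\lesssim\kappa/d+a\quad\text{on }\Omega_r .
\end{equation}

\subsubsection*{Step 5} (Choice of the parameter.)
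Let $Z=D^Mw_s$ and $z_\alpha(\tau)=\pa^\alpha Z(\tau,1,0)$, for $|\alpha|<k$ and $0\le\tau<1$. Since $D=1$ at $\tau=0$, \eqref{eq-initial} gives
\begin{equation}\label{eq-z0}
|z_\alpha(0)-c_\alpha|\lesssim\kappa .
\end{equation}
Choose a continuous $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\sqrt\kappa]$ and to $0$ on $[2\sqrt\kappa,\infty)$. Put
\[
J_\alpha(\tau)=\int_\tau^1\vartheta\big(\cN(1-\tau')\big)\,\Pi_\alpha z_\alpha'(\tau')\,d\tau' .
\]
Wherever the cutoff is nonzero, \eqref{eq-H} applies at the point $(\tau',1,0)$. So \eqref{eq-Z} and \eqref{eq-dichotomy} yield
\begin{equation}\label{eq-J}
|(1-\tau)^{-A_\alpha}J_\alpha(\tau)|\lesssim\int_\tau^1\Big(\frac{1-\tau'}{1-\tau}\Big)^\sigma\Big(\frac\kappa{1-\tau'}+a(\tau')\Big)d\tau'\lesssim\kappa .
\end{equation}
The same bound on the integrand shows, by dominated convergence, that $J_\alpha(0)$ is continuous in $c$. Hence
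\[
c\longmapsto\big(c_\alpha-z_\alpha(0)-J_\alpha(0)\big)_{|\alpha|<k}
\]
is a continuous map on the ball $|c|\le1$. By \eqref{eq-z0} and \eqref{eq-J}, its values are $O(\kappa)$. For small $\kappa$, Brouwer's theorem gives a fixed point $c$. It satisfies
\[
|c|\lesssim\kappa,\qquad z_\alpha(0)=-J_\alpha(0)\quad(|\alpha|<k).
\]

\subsubsection*{Step 6} (The contradiction.)
Take this $c$. By \eqref{eq-infinity} and continuity, there is $r\in(0,2)$ with $\cN(r)=\sqrt\kappa$. For $0\le\tau\le1-r$, the cutoff equals $1$ on $[0,\tau]$. Therefore
\[
\Pi_\alpha z_\alpha(\tau)=-J_\alpha(0)+\int_0^\tau\Pi_\alpha z_\alpha'\,d\tau'=-J_\alpha(\tau).
\]
By \eqref{eq-J}, condition \eqref{eq-jets} holds with $\eta=O(\kappa)$; it is empty if $r>1$. By \eqref{eq-initial}, $|w|_{2k+1}\lesssim\kappa$ at $\tau=0$. In view of \eqref{eq-H}, Lemma \ref{lem-low} gives $|w_s|_k\lesssim\kappa d^{-\ell}$ on $\Omega_r$. Lemma \ref{lem-high} and \eqref{eq-nonlinear} now give
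\[
\|d^\ell\cE\|_r+\sup_{\Omega_r}d^\ell|w_s|_{k+2}\lesssim\kappa .
\]
For the remaining term of $\cN$, we integrate \eqref{eq-linear} in $s$:
\[
bw_\tau=S\Big(ab\,\Delta_yw+b\,\frac hDMw_s+bG\Big).
\]
By \eqref{eq-small}, \eqref{eq-S} and \eqref{eq-nonlinear}, $b|w_\tau|_k\lesssim\kappa^2d^{-\ell}$ on $\Omega_r$. Altogether, $\sqrt\kappa=\cN(r)\le C\kappa$ with $C$ independent of $\kappa$ and $\ep$. This is false for small $\kappa$.

Thus (H) fails. For each small $\ep$ there is $c(\ep)$, with $|c(\ep)|\le1$, such that every $\Phi\in X_R$ equal to $\ep\Phi^{c(\ep)}$ on $\cU$ has $T(\Phi)\le v_1$. We set $\Phi_\ep=\Phi^{c(\ep)}$.

In the critical cases, $m(p-1)=1$ and $v_1=v_0\exp(4\ep^{-(p-1)})$. In the subcritical case, $m(p-1)=1/2$ and $v_1=(\sqrt{v_0}+2/\ep)^2$. Undoing the scaling, which does not depend on $\ep$, we obtain \eqref{eq-upper}.
\end{proof}

\subsection{Density and fixed profiles}

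\begin{proof}[Proof of Theorem \ref{thm-dense}]
By dilation, the data supported in the open ball $\{|x|<R\}$ are dense in $X_R$. Given such a $\Phi$, apply Theorem \ref{thm-lifespan} with $\cU$ disjoint from its support. Then $\Phi+\ep\Phi_\ep$ has finite lifespan and tends to $\Phi$ as $\ep\to0$.

If there are infinitely many blow-up directions, we can choose a sequence $\omega_j$ of them such that the points $R\omega_j$ have pairwise disjoint neighborhoods $\cU_j$. Let $(\Phi_{j,\ep})_{0<\ep<\ep_{0,j}}$ be the corresponding families. Choose $\eta_j\in(0,1]$ with $\eta_j\sup_\ep\|\Phi_{j,\ep}\|_{C^j}\le2^{-j}$, and choose $0<\ep_j<\min\{\ep_{0,j},1/j\}$. The series
\[
\Phi=\sum_{j\ge1}\eta_j\Phi_{j,\eta_j\ep_j}
\]
converges in $X_R$. On $\cU_j$ we have $\ep_j\Phi=\eta_j\ep_j\Phi_{j,\eta_j\ep_j}$. Hence $T(\ep_j\Phi)<\infty$, by the last assertion of Theorem \ref{thm-lifespan}.
\end{proof}

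\subsection{Generic quadratic systems}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
If \eqref{eq-necessary} fails, Lemma \ref{lem-algebra}(i) gives a nonempty open set of blow-up directions. By Theorem \ref{thm-dense}, small data global existence fails.

Now fix any $\omega$. The resultant of the $N$ components of $F_{\hat\omega}$ is a polynomial in the coefficients of $F$. It vanishes exactly when these quadratic forms have a common zero in $\mathbb C^N\setminus\{0\}$, and in particular whenever \eqref{eq-necessary} holds. It does not vanish for the decoupled system $F^J=|\nabla_xu^J|^2$, $1\le J\le N$. So its zero set is a proper algebraic subset.
\end{proof}

\end{document}
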